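# A short proof that nonreflexive subspaces of $L_1[0,1]$ fail the fixed point property

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Dowling and Lennard that in each nonreflexive subspace $Y$ of $L_1[0,1]$ some nonempty, closed, bounded, convex set admits a contractive self-map without fixed points. Our map is the restriction of a linear operator that decreases the norm of every nonzero vector, so that it can fix only $0$. Our set is the intersection of a ball of $Y$ with a hyperplane missing $0$. The only theorem of Banach space theory that we use is Goldstine's.

## Introduction

Maurey [M] showed that reflexive subspaces of $L_1[0,1]$ have the fixed point property, and Dowling and Lennard showed that no other subspaces do. We give a simpler proof of the second result, including its assertion about contractive maps.

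The first proof [D-L1] constructs a contraction on a subset of $\ell_1$ and transfers it to $Y$ by perturbation. The published version [D-L2] is shorter and has become the standard argument; see also [D-L-T]. It takes an asymptotically isometric copy of $\ell_1$ from the proof of the Kadec–Pełczyński theorem [K-P], rescales the basis, and applies the right shift. The usual route to that copy ([D], Chapter VII) passes through the Dunford–Pettis criterion, the splitting of a sequence into disjoint and uniformly integrable parts, and the theorems of Eberlein–Šmulian and Mazur. Pfitzner [P] obtains such copies in all nonreflexive subspaces of L-embedded spaces, using Rosenthal's $\ell_1$ theorem and James's distortion theorem among other tools.

The proof below needs none of these theorems. It also needs no basis or lower $\ell_1$ estimate, because the map is defined by integrals on the whole of $L_1[0,1]$. After a motivating example, we show in section 2 that it suffices to find one function $h$, with $|h|<1$ almost everywhere, that has norm one as a functional on $Y$. In section 3 the parallelogram law produces unit vectors of $Y$ concentrated on small sets. In section 4 we assemble $h$ from their signs.

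Several ideas are borrowed. Operators that preserve a nonzero functional but fix no nonzero vector are familiar from Sine's criterion for mean ergodicity [S]. Fonf, Lin and Wojtaszczyk [F-L-W] constructed power-bounded operators of this kind on nonreflexive spaces with a basis. The statement of Lemma 3.1 goes back to [K-P], and the gliding hump in section 4 is standard. Our proof of Lemma 3.1 adapts the convex optimization argument used for Komlós-type lemmas, as in [D-S], Lemma A1.1, and in Hilbert space in [B-S-V]. The contributions of this note are Proposition 2.1 and this direct proof of the lemma.

Outside $L_1[0,1]$, Lin [L] has given a nonreflexive space with the fixed point property, and a recent preprint [O] announces that all real reflexive spaces have the property. Neither result is used here.

## Preliminaries

Scalars are real or complex, and subspaces are closed. We write $L_1$ for $L_1[0,1]$, $\|\cdot\|$ for its usual norm, $m$ for Lebesgue measure, and $A^c$ for $[0,1]\setminus A$.

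A map $T:C\to C$ is *nonexpansive* if $\|Tx-Ty\|\le\|x-y\|$ for all $x,y\in C$. As in [D-L1], it is *contractive*, or a *contraction*, if the inequality is strict whenever $x\ne y$. A Banach space has the *fixed point property* if each nonexpansive self-map of each of its nonempty, closed, bounded, convex subsets has a fixed point.

We regard a Banach space $Y$ as a subspace of $Y^{**}$ and denote its closed unit ball by $B_Y$. Goldstine's theorem (see [D], Chapter II) states that $B_Y$ is weak-star dense in $B_{Y^{**}}$.

## 1. An example in $\ell_1$

Let $h_n:=n/(n+1)$. For $x\in\ell_1$ put
$$\varphi(x):=\sum_{n=1}^\infty h_nx_n,\qquad Tx:=\Big(0,\ \frac{h_1}{h_2}x_1,\ \frac{h_2}{h_3}x_2,\ \dots\Big).$$
Then $\varphi(Tx)=\varphi(x)$, and $\|Tx\|_1<\|x\|_1$ for $x\ne0$. So $T$ is a fixed point free contraction on $\{x:\varphi(x)=1,\ \|x\|_1\le2\}$.

This $T$ is the familiar shift of a rescaled basis. We may write it as $Tx=\sum_n h_nx_nv_n$, where $v_n:=e_{n+1}/h_{n+1}$ and $(e_n)$ is the unit vector basis. The argument then uses only that $\varphi(v_n)=1$ and $h_n\|v_n\|_1<1$. Each of these conditions concerns one vector at a time, so the $v_n$ need not form a basic sequence.

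## 2. A fixed point free contraction from one functional

**2.1 Proposition.** *Let $Y$ be a subspace of $L_1$, and let $h$ be a measurable function with $|h|<1$ almost everywhere. Suppose that the restriction to $Y$ of $\varphi(x):=\int hx$ has norm one. Then there is a linear operator $T:L_1\to Y$ such that*
$$\varphi(Tx)=\varphi(x)\quad\text{and}\quad\|Tx\|<\|x\|\qquad\text{for all }x\neq0 .$$
*It restricts to a fixed point free contraction on the nonempty, closed, bounded, convex set*
$$C:=\{y\in Y:\ \varphi(y)=1,\ \|y\|\le2\}.$$

**Proof.** Since $\varphi$ has norm one on $Y$, for each $n\ge1$ there is $v_n\in Y$ with $\varphi(v_n)=1$ and $\|v_n\|\le\frac{n+1}{n}$. The sets
$$E_n:=\Big\{\frac{n-1}{n}\le|h|<\frac{n}{n+1}\Big\}$$
partition $[0,1]$ up to a null set, and $\|v_n\|\,|h|<1$ on $E_n$. Define
$$Tx:=\sum_{n=1}^\infty\Big(\int_{E_n}hx\Big)v_n .$$
For $x\ne0$, the sum of the norms of the terms is at most
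$$\sum_{n=1}^\infty\int_{E_n}\|v_n\|\,|h|\,|x|<\int|x| .$$
Thus the series converges in $Y$ and $\|Tx\|<\|x\|$. Also $\varphi(Tx)=\sum_n\int_{E_n}hx=\varphi(x)$.

The set $C$ is closed, bounded and convex, and it contains $v_1$. The two properties just proved give $T(C)\subseteq C$. By linearity, $\|Tx-Ty\|<\|x-y\|$ whenever $x\ne y$. The only fixed point of $T$ is $0$, which is not in $C$. ∎

## 3. Unit vectors concentrated on small sets

**3.1 Lemma.** *Let $Y$ be a nonreflexive subspace of $L_1$ and let $\varepsilon>0$. Then there are $f\in Y$ and a measurable set $A$ with*
$$\|f\|=1,\qquad m(A)\le\varepsilon,\qquad \int_{A^c}|f|\le\varepsilon .$$

**Proof.** Put $M:=2/\varepsilon$, and let $\psi$ be Huber's function
$$\psi(z):=\begin{cases}|z|^2,&|z|\le M,\\ 2M|z|-M^2,&|z|>M.\end{cases}$$
It is convex and $0\le\psi(z)\le2M|z|$. Hence $\Psi(g):=\int\psi(g)$ is bounded on $B_Y$.

Fix $\xi\in B_{Y^{**}}\setminus Y$. By Goldstine's theorem we may define
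$$a:=\liminf_{g\to\xi,\ g\in B_Y}\Psi(g),$$
with respect to the weak-star topology, and choose a net $(g_i)$ in $B_Y$ such that $g_i\to\xi$ weak-star and $\Psi(g_i)\to a$. The midpoints $\frac12(g_i+g_j)$, indexed by pairs $(i,j)$, also lie in $B_Y$ and tend weak-star to $\xi$. Therefore
$$\liminf_{i,j}\Psi\Big(\frac{g_i+g_j}{2}\Big)\ge a .$$

The set $A_{ij}:=\{|g_i|>M\}\cup\{|g_j|>M\}$ has measure at most $2/M=\varepsilon$. The function $\psi(g_i)+\psi(g_j)-2\psi\big(\frac{g_i+g_j}{2}\big)$ is nonnegative by convexity, and off $A_{ij}$ it equals $\frac12|g_i-g_j|^2$ by the parallelogram law. Hence
$$\frac12\int_{A_{ij}^c}|g_i-g_j|^2\ \le\ \Psi(g_i)+\Psi(g_j)-2\Psi\Big(\frac{g_i+g_j}{2}\Big)\ \longrightarrow\ 0 .$$
By the Cauchy–Schwarz inequality, $\int_{A_{ij}^c}|g_i-g_j|\to0$.

On the other hand, $\|g_i-g_j\|\not\to0$. Otherwise $(g_i)$ would converge in norm in $Y$, forcing $\xi\in Y$. So for some $i$ and $j$,
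$$\int_{A_{ij}^c}|g_i-g_j|<\varepsilon\,\|g_i-g_j\| .$$
Take $f:=(g_i-g_j)/\|g_i-g_j\|$ and $A:=A_{ij}$. ∎

## 4. The theorem of Dowling and Lennard

**4.1 Theorem.** *If $Y$ is a nonreflexive subspace of $L_1[0,1]$, then there are a nonempty, closed, bounded, convex set $C\subseteq Y$ and a contraction $T:C\to C$ with no fixed point. In particular, $Y$ fails the fixed point property.*

**Proof.** Using Lemma 3.1, choose successively unit vectors $f_n\in Y$ and sets $A_n$ such that
$$\int_{A_n^c}|f_n|\le2^{-n}\qquad\text{and}\qquad\int_{A_n}|f_j|\le2^{-n}\quad\text{for all }j<n .$$
The second condition holds as soon as $m(A_n)$ is small enough, since $f_1,\dots,f_{n-1}$ are integrable. The sets $D_n:=A_n\setminus\bigcup_{k>n}A_k$ are pairwise disjoint, and
$$\int_{D_n^c}|f_n|\le2^{-n}+\sum_{k>n}2^{-k}=2^{1-n}.$$
Let $h:=(1-\frac1n)\overline{f_n}/|f_n|$ on $D_n\cap\{f_n\ne0\}$ for each $n$, and $h:=0$ elsewhere. Then $|h|<1$ everywhere, and
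$$\Big|\int hf_n\Big|\ \ge\ \Big(1-\frac1n\Big)(1-2^{1-n})-2^{1-n}\ \longrightarrow\ 1 .$$
Thus $x\mapsto\int hx$ has norm one on $Y$, and Proposition 2.1 applies. ∎

Together with Maurey's theorem, quoted in the introduction, this recovers the characterization in [D-L1].

**4.2 Corollary.** *A subspace of $L_1[0,1]$ has the fixed point property exactly when it is reflexive.*

## 5. Two remarks

In concrete spaces the function $h$ can often be written down. For $Y=L_1$, take $h(t)=t$. For the Hardy space $H^1$ on the circle with normalized measure, let $b$ be the Blaschke product with zeros $a_n:=1-2^{-n}$, and take $h(z):=\overline{b(z)}\,(1+z)/2$. Then $|h|<1$ almost everywhere. On the circle, the Poisson kernel at $a_n$ is
$$P_n(z)=\frac{(1-a_n^2)\,z}{(z-a_n)(1-a_nz)} .$$
Since $b(a_n)=0$, the function $bP_n$ is a unit vector of $H^1$, and $\int h\,bP_n=(1+a_n)/2\to1$.

Finally, our map is the restriction of a linear operator of norm at most one on all of $Y$. For $y\in C$, the averages $\frac1N\sum_{k=1}^NT^ky$ cannot converge, since their limit would be a fixed point in $C$. So every nonreflexive subspace of $L_1$ carries a linear operator of norm at most one that is not mean ergodic.
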